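\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\n}{\nabla}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\dd}{\mathfrak d}

\begin{document}

\title[Brunn--Minkowski inequalities in hyperbolic space]{Brunn--Minkowski inequalities for horo-convex bodies in hyperbolic space}
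\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the horospherical $p$-Brunn--Minkowski inequality conjectured by Li and Xu. For $p=1$ we prove it, with its equality cases, for the volume and the modified quermassintegrals in $\hh^{n+1}$, for every $n\geq2$. In $\hh^3$ we prove the conjecture in its whole range $1/2\leq p\leq2$. The main tool is a locally constrained inverse curvature flow with a small contracting term, along which we follow the second variation of a quermassintegral.
\end{abstract}

\maketitle

\section{Introduction}

The Brunn--Minkowski inequality says that the volume radius of a Euclidean convex body is concave under Minkowski addition. The same holds for the radius defined by any other quermassintegral; see \cite[Chapter 7]{Sch}. This paper concerns the corresponding statement in hyperbolic space $\hh^{n+1}$, where $n\geq2$ throughout.

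We use the hyperboloid model in $\rr^{n+1,1}$. A compact set $K$ is \emph{horo-convex} if it is an intersection of closed horoballs. It is then determined by its horospherical support function
\[
u_K=\log\varphi_K,\qquad \varphi_K(z)\coloneqq\max_{X\in K}\bigl(-\langle X,(z,1)\rangle\bigr),\qquad z\in\sph^n .
\]
Let $\KK$ be the class of smooth convex bodies whose principal curvatures satisfy $\kappa_i>1$. For $K_1,K_2\in\KK$, $1/2\leq p\leq2$ and $a_1,a_2>0$ with $a_1+a_2\geq1$, Li--Xu \cite{LX} showed that
\[
\varphi_\Omega^p=a_1\varphi_{K_1}^p+a_2\varphi_{K_2}^p
\]
defines a body $\Omega\in\KK$, the \emph{hyperbolic $p$-sum} $a_1\cdot K_1+_pa_2\cdot K_2$. This operation commutes with isometries. The case $p=1$ is induced by vector addition in $\rr^{n+1,1}$ and is the counterpart of Minkowski addition. For $a_1=a_2=1$ it goes back to Gallego--Solanes--Teufel \cite{GST}.

The modified quermassintegrals $\widetilde W_0,\dots,\widetilde W_n$ of Andrews--Chen--Wei \cite{ACW} vanish on points. Under a variation with normal speed $f$ they satisfy
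\begin{equation}\label{eq:firstvar}
\frac{d}{dt}\widetilde W_k(K_t)=\int_{\partial K_t}fH_k(\kappa-1)\,dA,
\end{equation}
where $H_k$ is the normalized $k$-th elementary symmetric function. In particular, $\widetilde W_0=\Vol$ and $\widetilde W_1=\frac1n\Area-\Vol$. Let $r_k(K)$ be the radius of a geodesic ball with the same $\widetilde W_k$ as $K$.

\medskip
\noindent{\bf Conjecture} (\cite[Conjecture 10.3]{LX})
{\it For $0\leq k\leq n$ and $K_1,K_2,p,a_1,a_2$ as above,
\begin{equation}\label{eq:BM}
e^{p\,r_k(a_1\cdot K_1+_pa_2\cdot K_2)}\geq a_1e^{p\,r_k(K_1)}+a_2e^{p\,r_k(K_2)} .
\end{equation}}

For small bodies, \eqref{eq:BM} reduces to the Euclidean inequalities. Li--Xu verified it for $k=n$, for $K_1=K_2$, for two balls, and in further special cases, for instance with one body a ball; see \cite[Section 10]{LX}. The case $K_1=K_2$ amounts to the Alexandrov--Fenchel inequalities of \cite[Corollary 1.9]{ACW}:
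\begin{equation}\label{eq:ACW}
r_{k+1}(K)\geq r_k(K)\quad\text{for }K\in\KK,\ \text{with equality only for balls}.
\end{equation}
For a different operation in $\hh^2$, a Brunn--Minkowski inequality was found by Assouline--Klartag \cite{AK}.

Much more is known for a single body. Wang--Xia \cite{WX} proved the quermassintegral inequalities for horo-convex domains, and Wei--Zhang \cite{WZ} recently obtained them for convex bodies. Locally constrained flows, whose speed is read off from a Minkowski formula, were introduced by Guan--Li \cite{GL} and Brendle--Guan--Li \cite{BGL}. Hu--Li--Wei \cite{HLW} constructed such a flow for the shifted curvatures $\kappa_i-1$ and reproved \eqref{eq:ACW}. Guo--Weng \cite{GW} designed one for capillary hypersurfaces in a horoball. They preserve horo-convexity by playing the shifted inverse concavity of a curvature quotient against a gradient bound that comes from supporting horoballs.

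We adapt this scheme to inequalities between two bodies. Our first result settles the conjecture for $p=1$.

\begin{theorem}\label{thm1}
Let $0\leq k\leq n-1$, let $K_1,K_2\in\KK$, and let $a_1,a_2>0$ with $a_1+a_2\geq1$. Then
\[
e^{r_k(a_1\cdot K_1+_1a_2\cdot K_2)}\geq a_1e^{r_k(K_1)}+a_2e^{r_k(K_2)} .
\]
Equality holds if and only if $K_1$ and $K_2$ are concentric balls, or $K_1=K_2$ and $a_1+a_2=1$.
\end{theorem}

For $k\geq1$ we prove the infinitesimal form of \eqref{eq:BM}, a Poincar\'e type inequality in the spirit of \cite{CS}. We deform the body with the normal speed
\begin{equation}\label{eq:introflow}
(V-s)\frac{H_{k-1}(\kappa-1)}{H_k(\kappa-1)}-s-\chi(t)\frac{H_{k+1}(\kappa-1)}{H_k(\kappa-1)},
\end{equation}
where $V$ is the hyperbolic cosine of the distance to an origin and $s$ is its outward normal derivative. For $\chi=0$ this is the flow of \cite{HLW}. Differentiating the underlying Minkowski formula twice shows that the Hessian of $\widetilde W_k$ is monotone in its critical directions, up to an error in regions of high curvature. The last term of \eqref{eq:introflow} removes this error. Its cost is paid by letting the exponent $p$ increase with time. The volume case then follows from the case $k=1$ by means of inner parallel bodies.

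The same argument covers other exponents. In particular, it completes the proof of the conjecture in $\hh^3$.

\begin{theorem}\label{thm2}
Inequality \eqref{eq:BM} holds, with the equality cases of Theorem \ref{thm1}, if
\begin{itemize}
\item[(i)] $k=n-1$ and $1/2\leq p\leq2$; or
\item[(ii)] $1\leq k\leq n-2$ and $1/2\leq p\leq3/2$; or
\item[(iii)] $n=2$, $k=0$ and $1/2\leq p\leq2$.
\end{itemize}
\end{theorem}

\begin{remark}
For $n\geq3$ we do not obtain the whole conjectured range of $p$. The cases left open are $k=0$ with $p\neq1$, and $1\leq k\leq n-2$ with $3/2<p\leq2$.
\end{remark}

Taking $a_1=1-a_2$ and differentiating at $a_2=0$ gives a Minkowski inequality. We write $\omega_n=|\sph^n|$.

\begin{corollary}
Let $(n,k,p)$ be as in Theorem \ref{thm1} or \ref{thm2}, and put $r=r_k(K_1)$ and $r'=r_k(K_2)$. Then
\[
\int_{\partial K_1}\Bigl(\frac{\varphi_{K_2}^p}{\varphi_{K_1}^p}-1\Bigr)H_k(\kappa-1)\,dA\geq\omega_ne^{-kr}\sinh^{n-k}r\,\bigl(e^{p(r'-r)}-1\bigr),
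\]
where the support functions are evaluated along the horospherical Gauss map of $\partial K_1$.
\end{corollary}

\noindent\textit{Outline.} Section \ref{sec2} contains the algebraic and integral inequalities and the variation formulae. In Section \ref{sec3} we set up the flow and prove an explicit gradient decay. Section \ref{sec4} shows that the flow converges to a ball. The two theorems are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

We put $m=n-k$. Unless stated otherwise, $1\leq m\leq n-1$ and $1/2\leq p\leq2$.

\subsection{Curvature quotients}\

Let $B>0$ be a symmetric matrix with eigenvalues $b_i$. Dots on functions of $B$ denote derivatives in $B$, and $M:N=\tr(MN)$. Set
\[
q\coloneqq\frac{H_{m+1}}{H_m},\quad h\coloneqq\frac{H_{m-1}}{H_m},\quad P\coloneqq\frac{\dot H_{m+1}}{(m+1)H_m},\quad W\coloneqq\frac{\dot H_m}{H_m},\quad W_*\coloneqq\frac{mh}{k+1}.
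\]
The usual identities for symmetric functions and Newton's inequality give
\[
\tr P=1,\quad P:B=q,\quad \tr W=mh,\quad 0<W\leq W_*\Id,\quad qh\leq1,\quad 0<-b_i^2\dot h_i\leq\frac{k+1}m .
\]
The function $H_m^{1/m}$ is concave. Each of $F=q$ and $F=1/h$ is increasing, concave and inverse concave, with $1\leq\tr\dot F\leq n$ and $\dot F:B^2\geq F^2$; see \cite[Section 2]{HLW}. Moreover, for $0<\beta<\min b_i$ and symmetric $N$,
\begin{equation}\label{eq:shifted}
\ddot F(N,N)+2\sum_{i,l}\frac{\dot F_iN_{il}^2}{b_l-\beta}\geq\frac{2(\dot F:N)^2}{F-\beta}.
\end{equation}
This is \cite[Proposition 2.5]{GW} after scaling; see also \cite[Lemma 2.2]{WWZ}.

\begin{lemma}\label{lem:P}
We have $\dot q\geq nP^2$. For every symmetric $N$, the operator norm of the derivative $\dot P[N]$ satisfies
\[
\|\dot P[N]\|^2\leq-\frac{W_*}{2n}\,\ddot q(N,N).
\]
\end{lemma}

\begin{proof}
Consider any real symmetric matrix. Fix an eigenvalue $b_i$, and let $H_l'$ be the normalized symmetric functions of the other eigenvalues. Then $nH_l=(n-l)H_l'+lb_iH_{l-1}'$, and Newton's inequality gives
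\[
n^2(H_m\partial_iH_{m+1}-H_{m+1}\partial_iH_m)=(m+1)k(H_m')^2-m(k-1)H_{m-1}'H_{m+1}'\geq n(H_m')^2 .
\]
That is,
\begin{equation}\label{eq:wronski}
H_m\dot H_{m+1}-H_{m+1}\dot H_m\geq\frac{n}{(m+1)^2}\,(\dot H_{m+1})^2 ,
\end{equation}
which proves the first claim.

The polynomial $H_m(zB+N)$ has only real roots $z_l$ by \cite{Gar}. By density we may assume that they are simple and are not roots of $H_{m+1}(zB+N)$. Let $-a_l$, $C_l$ and $D_l$ be the residues at $z_l$ of $q$, $P$ and $W$, evaluated at $zB+N$. Expanding at $z=\infty$ gives
\[
\sum a_l=-\tfrac12\ddot q(N,N),\qquad\sum C_l=\dot P[N],\qquad\sum D_l=W .
\]
At $z_lB+N$, inequality \eqref{eq:wronski} reads $a_lD_l\geq nC_l^2$. Since $D_l:B=1$, it follows that $a_l>0$ and $D_l\geq0$. For a unit vector $e$ we thus have $|C_l(e,e)|\leq(a_lD_l(e,e)/n)^{1/2}$. Summing and applying the Cauchy--Schwarz inequality finishes the proof.
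\end{proof}

\begin{lemma}\label{lem:q1}
Put $\mu_2=6/7$ and $\mu_n=19/28$ for $n\geq3$. For any eigenvalue $b_1$ of $B$,
\[
\dot q_1\leq\mu_n+\tfrac35\Sigma,\qquad\text{where}\quad\Sigma\coloneqq\sum_i\dot q_i(1-b_i/b_1)^2 .
\]
\end{lemma}

\begin{proof}
We may take $b_1=1$. If $n=2$, then $\dot q_1=q^2/2$ and $\Sigma=2(q-1)^2$, and the claim is $(7q-12)^2\geq0$.

Let $n\geq3$ and $t_i=\min\{b_i,1/b_i\}$. Concavity gives $\dot q_i\geq\dot q_1$ if $b_i\leq1$, and inverse concavity gives $\dot q_ib_i^2\geq\dot q_1$ if $b_i\geq1$. Hence $q\geq\dot q_1\sum t_i$ and $\Sigma\geq\dot q_1\sum(1-t_i)^2$, so that
\[
n\dot q_1-q\leq\sqrt{(n-1)\dot q_1\Sigma}\leq(n-2)\dot q_1+\tfrac12\Sigma .
\]
Also $\Sigma\geq(q-1)^2$, whence $q\leq1+\sqrt\Sigma\leq\frac{19}{14}+\frac7{10}\Sigma$. The two inequalities give the claim.
\end{proof}

\subsection{The horospherical metric}\

We parametrize the boundary of $K\in\KK$ by the inverse horospherical Gauss map; see \cite[Section 5]{ACW} and \cite{EGM}. Let $D$ be the connection of the round metric $g_0$ on $\sph^n$. The endomorphism
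\begin{equation}\label{eq:B}
B=\varphi D^2\varphi+\tfrac12\bigl(\varphi^2-1-|D\varphi|^2\bigr)\Id
\end{equation}
has eigenvalues $b_i=(\kappa_i-1)^{-1}$. Conversely, every smooth $\varphi>0$ with $B>0$ defines a body in $\KK$. A ball of radius $r$ has $B=b(r)\Id$, where
\[
b(r)\coloneqq e^r\sinh r=\tfrac12(e^{2r}-1).
\]

From now on, norms, the connection $\n$ and integrals over $\sph^n$ refer to the metric $g=e^{-2u}g_0$, and $H_l=H_l(B)$. The tensor $B+\frac12\Id$ is the Schouten tensor of $g$. Thus $B$ is a Codazzi tensor, the tensors $\dot H_l$ are divergence free, and the sectional curvatures in an eigenframe are $1+b_i+b_l$. These three facts also hold for $n=2$. Replacing $u$ by $u+\phi$ changes $B$ into
\begin{equation}\label{eq:conformal}
e^{2\phi}\bigl(B+\tfrac12\Id+\n^2\phi+\n\phi\otimes\n\phi-\tfrac12|\n\phi|^2\Id\bigr)-\tfrac12\Id .
\end{equation}

Let $V$ and $s$ be as in \eqref{eq:introflow}. Then $y\coloneqq V-s$ equals $e^{-u}$, and
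\begin{equation}\label{eq:ysV}
|\n y|^2=2yV-y^2-1,\qquad s=\sinh u+\frac{|\n y|^2}{2y},\qquad\n^2y=s\Id-yB,\qquad\n V=-B\n y .
\end{equation}
Here $|\n y|$ equals the round norm of $Du$. In particular, $s/y\geq b(u)$.

Suppose that the origin is the centre of a largest inscribed ball, of radius $\rho$. The points $z$ with $u(z)=\rho$ contain $0$ in their convex hull. Averaging the inequalities $-\langle X,(z,1)\rangle\leq e^\rho$ of the corresponding supporting horoballs gives (compare \cite{BM})
\begin{equation}\label{eq:incentre}
u\geq\rho\quad\text{on }\sph^n,\qquad V\leq e^\rho\quad\text{on }K .
\end{equation}

\subsection{Minkowski formulae and two integral inequalities}\

By \eqref{eq:ysV}, the Minkowski formulae take the pointwise form
\begin{equation}\label{eq:mink}
\operatorname{div}(H_mP\n y)=(s-yq)H_m,\qquad\operatorname{div}(H_mW\n y)=m(sH_{m-1}-yH_m).
\end{equation}
For $0\leq l\leq n$ put $E_l=\widetilde W_{n-l}$ and $S_l=\int H_l$. By \eqref{eq:firstvar}, a variation $f$ of $u$ changes $E_l$ at the rate $\int fH_l$. On a ball of radius $r$, the value of $E_l$ is
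\[
I_l(r)=\omega_n\int_0^rb(t)^le^{-nt}\,dt .
\]
Comparing first variations shows that
\begin{equation}\label{eq:steiner}
S_0=\omega_n-nE_0,\qquad S_l=lE_{l-1}+(2l-n)E_l\quad(1\leq l\leq n).
\end{equation}
Let $1\leq m\leq n$ and $r=I_m^{-1}(E_m)$. Then \eqref{eq:ACW} and \eqref{eq:steiner} give
\begin{equation}\label{eq:deficit}
S_m-I_m'(r)=m\bigl(E_{m-1}-I_{m-1}(r)\bigr)\geq0,
\end{equation}
with equality only for balls. We also need a bound in the other direction. Its proof follows the flow method of \cite{HLW} and \cite[Section 10]{LX}.

\begin{lemma}\label{lem:point}
For $K\in\KK$ we have $\int(1-y)H_m\leq(1-e^{-r})I_m'(r)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.6]{HLW}, the flow $\partial_tu=yq-s$ stays in $\KK$, preserves $E_m$, and converges smoothly to a ball. This ball is stationary, hence centred at the origin, and it attains equality. Along the flow, \eqref{eq:conformal} and \eqref{eq:ysV} give
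\[
\frac d{dt}\int(1-y)H_m=\int(yq-s)\bigl[(k+1)yH_m-m(V-1)H_{m-1}\bigr].
\]
By $qH_{m-1}\leq H_m$ and \eqref{eq:mink}, the right-hand side is at least
\[
\int H_m\bigl[(k+1)P(\n y,\n y)+W(B\n y,\n y)\bigr]\geq0.\qedhere
\]
\end{proof}

The next lemma uses Xu's observation \cite{Xu} that the projection to $\rr^{n+1}$ turns weighted curvature integrals into mixed volumes.

\begin{lemma}\label{lem:poincare}
For $K\in\KK$ and smooth $f$,
\[
\min_{a\in\rr}\int y(f-a)^2H_m\leq\int\frac{y^2}VP(\n f,\n f)H_m .
\]
\end{lemma}

\begin{proof}
Define maps $\sph^n\to\rr^{n+1}$ by $\mathcal Y=yz$, $\mathcal N=\varphi z+D\varphi$ and $\mathcal X=\mathcal N-Vz$. From \eqref{eq:B} and \eqref{eq:ysV},
\[
\langle\mathcal N,\mathcal Y\rangle=1,\quad\langle\mathcal N,d\mathcal Y\rangle=0,\quad\langle d\mathcal N,d\mathcal Y\rangle=y^{-1}g\bigl((V\Id+yB)\,\cdot\,,\cdot\bigr),\quad d\mathcal X=d\mathcal Y\circ B .
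\]
Thus $\mathcal X$ and $\mathcal Y$ bound smooth strictly convex bodies and have the same normal map. The relative radii of $\mathcal X$ with respect to $\mathcal Y$ are the $b_i$. The third formula gives the centro-affine metric of $\mathcal Y$, and the cone measure of $\mathcal Y$ is $y\,d\mu_g/(n+1)$.

Let $h_{\mathcal Y}$ be the Euclidean support function of $\mathcal Y$. Form the mixed volume of $f_1h_{\mathcal Y}$, $f_2h_{\mathcal Y}$, $m$ copies of $\mathcal X$ and $n-1-m$ copies of $\mathcal Y$. By the above it equals
\[
\frac1{n+1}\int H_m\bigl[yf_1f_2-y^2P\bigl((V\Id+yB)^{-1}\n f_1,\n f_2\bigr)\bigr].
\]
By the Alexandrov--Fenchel inequality \cite[Section 7.3]{Sch}, this form is nonpositive on the functions that are orthogonal to $1$ with respect to it. Since $B>0$ commutes with $P$, the lemma follows.
\end{proof}

\subsection{Second variations}\

Here we allow $1\leq m\leq n$. Put
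\[
\ell\coloneqq2m-n-p,\qquad\gamma\coloneqq pm-\ell .
\]
Given a smooth $f$, we move along the line $\varphi_\zeta^p=w\varphi^p$, where $w=e^{p\phi}=1+p\zeta f$. Primes on quantities along this line denote $\zeta$-derivatives at $\zeta=0$. By \eqref{eq:conformal}, the tensor $C_\zeta=e^{(p-2)\phi}B_\zeta$ satisfies
\[
C'=\n^2f+f\Id+pfB,\qquad -C''=2(p-1)\n f\otimes\n f+\bigl(|\n f|^2+(2-p)f^2\bigr)\Id .
\]
Regard $E_m$ as a function of $\varphi^p/p$. Its derivative at $\varphi_\zeta^p/p$ in a direction $\varphi^pG$ is $\int G\MM_\zeta$, where
\[
\MM_\zeta\coloneqq e^{-\gamma\phi}H_m(C_\zeta),\qquad\MM'=\operatorname{div}(H_mW\n f)+(mH_{m-1}+\ell H_m)f .
\]
Hence $E_m'=L(f)\coloneqq\int fH_m$ and $E_m''=Q_p(f)\coloneqq\int f\MM'$. Since $I_m''/I_m'=m/b+2m-n$, the second derivative of $e^{pr}$ along the line has the sign of
\begin{equation}\label{eq:form}
\QQ_p(f)\coloneqq Q_p(f)-\frac{m/b(r)+\ell}{I_m'(r)}L(f)^2 .
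\end{equation}
Thus \eqref{eq:BM} with $a_1+a_2=1$ is equivalent to $\QQ_p\leq0$ on all of $\KK$. Note that $\QQ_p$ is affine in $p$.

\section{A locally constrained flow with a contracting term}\label{sec3}

In terms of the support function, the flow with speed \eqref{eq:introflow} is
\begin{equation}\label{eq:flow}
\partial_tu=G\coloneqq yq-s-\chi(t)h .
\end{equation}
By \eqref{eq:mink}, $\frac d{dt}E_m=-\chi S_{m-1}$. The next proposition describes how the two parts of the speed act on the second variation.

\begin{prop}\label{prop:key}
Suppose that $\MM'=\tau H_m$ for a constant $\tau$. Put
\[
\Gamma\coloneqq(1+\tr\dot q)\Id+2(p-1)\dot q+P,\qquad\Theta(f)\coloneqq\frac{(\tau+\gamma f)^2}m-\gamma pf^2 .
\]
Then
\begin{align}
\int(yq-s)\MM''&\geq\int H_m\Bigl[y(\Gamma+P)(\n f,\n f)-\frac{W_*|\n y|^2}{2ny}|\n f|^2\Bigr],\label{eq:key1}\\
\MM''&\leq\bigl(\tau^2-\Theta(f)+W:C''\bigr)H_m .\label{eq:key2}
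\end{align}
\end{prop}

\begin{proof}
Write the first identity of \eqref{eq:mink} for the body with support function $u+\phi$, multiply it by $e^{-\phi}$, and integrate by parts. In terms of the metric $g$ at $\zeta=0$, the result is $\int\MM_\zeta\mathcal G_\zeta=0$, where
\[
\mathcal G_\zeta=y\,q(C_\zeta)-w\frac{1+|\n y-y\n\phi|^2}{2y}+\frac y2w^{1-2/p}+\zeta P(C_\zeta)(\n f,\n y-y\n\phi).
\]
Note that $\mathcal G_0=yq-s$. Since $\MM'=\tau H_m$, one differentiation gives $\int H_m\mathcal G'=0$. A second one gives $\int(yq-s)\MM''=-\int H_m\mathcal G''$. We compute
\[
-\mathcal G''=-y\ddot q(C',C')-2\dot P[C'](\n f,\n y)+y(\Gamma+P)(\n f,\n f)+(2-p)y(\tr\dot q-1)f^2 .
\]
The last term is nonnegative. By Lemma \ref{lem:P}, the first two terms add up to at least $-W_*|\n y|^2|\n f|^2/(2ny)$. This proves \eqref{eq:key1}.

The hypothesis means that $W:C'=\tau+\gamma f$. The concavity of $H_m^{1/m}$ then gives $(\log\MM)''\leq-\Theta(f)+W:C''$, which is \eqref{eq:key2}.
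\end{proof}

\subsection{Choice of the contraction}\

Let $K\in\KK$, and choose the origin and $\rho$ as in \eqref{eq:incentre}. We use one row of the following table. The last two columns will enter only in Section \ref{sec5}.
\[
\begin{array}{c|c|ccc|cc}
\text{row}&m&c&\eta&\alpha&\theta&p_0\\\hline
\mathrm{I}&m=1&3/50&1/9&5/4&1/5&\text{any in }[1/2,2]\\
\mathrm{II}&m\geq2&3/28&3/10&10/9&2/7&1/2\\
\mathrm{III}&m\geq2&1/24&3/10&21/20&1/8&3/2
\end{array}
\]
In row I we have $m/n^2\leq1/4$ and $(k+1)/n^2\leq1/2$. In rows II and III we have $n\geq3$, and both ratios are at most $2/9$. Substitution shows that in all rows
\begin{equation}\label{eq:num1}
\frac{2cm\alpha}{\eta n^2}<1-\frac1{\alpha^2},\qquad\eta+\frac{c(k+1)\alpha^3}{2n^2}<1-\mu_n,\qquad\frac{cm\alpha^3}{\eta n^2}<\frac3{10},
\end{equation}
that $8\theta<27c$ in row I, and that in rows II and III
\begin{equation}\label{eq:num2}
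\sqrt{\frac{8\theta}{27c}}+\frac12\sqrt{c\theta\alpha^3}<1,\qquad6c\alpha^4<1,\qquad p_0+\frac{3c\alpha^3}\eta<2 .
\end{equation}

Define $\rho_0$ by $\sinh\rho=\alpha\sinh\rho_0$, so that $e^{\rho-\rho_0}\leq\alpha$. Put
\begin{gather*}
b_0\coloneqq b(\rho_0),\qquad\sigma\coloneqq1-e^{-2\rho},\qquad\eta_0\coloneqq\eta\cosh\rho_0,\qquad\delta(t)^2\coloneqq\tfrac52\sigma e^{-2\eta_0t},\\
\chi(t)\coloneqq\chi_0\min\{1,\delta^2/\sigma\},\qquad\chi_0\coloneqq\frac{cm}{n^2}e^\rho\sinh^2\rho .
\end{gather*}
The function $\chi$ is continuous, piecewise smooth and nonincreasing, and
\begin{equation}\label{eq:intchi}
\int_0^\infty\chi\,dt=\frac{1+\log(5/2)}{2\eta_0}\chi_0<\frac{\chi_0}{\eta_0}.
\end{equation}
Equation \eqref{eq:flow} is parabolic while $B>0$. Let $[0,T^*)$ be the maximal interval on which it has a solution $K_t\in\KK$ with $K_0=K$.

\subsection{Evolution equations}\

Set $A=y\dot q-\chi\dot h>0$ and $\LL=\partial_t-A:\n^2$. Then
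\[
A:B=yq+\chi h,\qquad\tr A\geq y+\chi h^2,\qquad A:B^2\geq yq^2+\chi .
\]
We have $\partial_ty=-yG$ and $\partial_tV=sG-\langle\n y,\n G\rangle$. Together with \eqref{eq:ysV} and the Codazzi equation, this gives, in an eigenframe of $B$,
\begin{align}
\LL y&=-s(\tr A-y)+2\chi hy,\label{eq:Ly}\\
\LL V&=2ysq-s^2-yA:B^2-\sum_i(1+q+b_i)y_i^2\leq-\chi y-\sum_i(1+b_i)y_i^2,\label{eq:LV}\\
\tfrac12\LL|\n y|^2&=\sum_i\bigl[A_i(1+2b_i)-y(1+q+b_i)\bigr]y_i^2-\sum_iA_i(s-yb_i)^2 .\label{eq:Lgrad}
\end{align}
By \eqref{eq:conformal}, $\partial_tB=\n^2G+G(\Id+2B)$. We commute derivatives with
\[
\n_{11}B_{ii}=\n_{ii}B_{11}+(1+b_1+b_i)(b_i-b_1).
\]
For any eigendirection $e_1$, writing $N=\n_1B$, we obtain
\begin{equation}\label{eq:LB}
\begin{split}
\bigl((\LL-\n_{\n y})B\bigr)_{11}={}&(y\ddot q-\chi\ddot h)(N,N)+2y_1\,\dot q:N+\sum_iA_i(1+b_1+b_i)(b_i-b_1)\\
&+(q-b_1)(V+yb_1)-\chi h(1+2b_1).
\end{split}
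\end{equation}

\subsection{Barrier estimates and gradient decay}\

\begin{lemma}\label{lem:C0}
On $[0,T^*)$ we have $u>\rho_0$, $V\leq e^\rho$ and $y\geq e^{-\rho}/2$.
\end{lemma}

\begin{proof}
The bound for $V$ follows from \eqref{eq:incentre} and \eqref{eq:LV}. The bound for $y$ then follows from $2yV\geq1$. At a positive minimum of $u$ we have $B\geq b(u)\Id$ and $s=yb(u)$, so $G\geq-\chi/b(u)$. Hence
\[
\frac d{dt}\sinh^2u_{\min}\geq-2\chi e^{-\rho_0}\cosh\rho_0\qquad\text{while }u_{\min}\geq\rho_0 .
\]
By \eqref{eq:intchi} and \eqref{eq:num1}, the total decrease is less than $(1-\alpha^{-2})\sinh^2\rho$.
\end{proof}

\begin{prop}\label{prop:grad}
On $[0,T^*)$ we have $|\n y|<\delta(t)$, and
\begin{equation}\label{eq:chilower}
\frac{|\n y|^4}{y^3}\leq\frac{128\,n^2}{27\,cm}\,\chi .
\end{equation}
\end{prop}

\begin{proof}
Put $x=s/y\geq b_0$. Define $\beta(t)>0$ and a function $Z$ by
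\[
\delta^2=\frac{5\beta^2}{3+9\beta+\beta^2},\qquad
Z\coloneqq\min_{\beta'\geq\beta}\frac{V+\beta'y}{\sqrt{1+2\beta'}}=
\begin{cases}\sqrt{1+|\n y|^2},&x\geq\beta,\\[2pt](V+\beta y)/\sqrt{1+2\beta},&x<\beta.\end{cases}
\]
We have $Z^2\geq1+|\n y|^2$ everywhere, and we claim that $Z^2<1+\delta^2$.

At $t=0$, \eqref{eq:incentre} gives $|\n y|^2\leq\sigma$, which settles the points with $x\geq\beta$. At any other point, $b(\rho)<\beta$ and $V+\beta y\leq e^\rho+\beta e^{-\rho}$. The inequality $(e^\rho+\beta e^{-\rho})^2<(1+\delta^2)(1+2\beta)$ is equivalent to $4b(\rho)<\beta+\beta^2$. This is clear for $\beta\geq3$. For $\beta<3$ we have $4b(\rho)=4\beta^2/(3+9\beta-\beta^2)<\beta$.

Suppose now that $Z^2=1+\delta^2$ at some point for a first positive time.

\emph{Case 1: $x\geq\beta$ at this point.} Then $|\n y|$ attains its maximum $\delta$ there, so $\n y$ is an eigenvector of $B$ with eigenvalue $b_1=x$. We use \eqref{eq:Lgrad}, together with $q\geq\dot q_1x$ and $V=y(1+x)$. With $\Sigma$ as in Lemma \ref{lem:q1},
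\[
\frac{\LL|\n y|^2}{2\delta^2V}\leq-1+\dot q_1-\frac{(1+\delta^2)x^2}{\delta^2(1+x)(1+2x)}\Sigma+\frac{2(k+1)\chi}{myx^2}.
\]
The fraction in front of $\Sigma$ increases with $x$ and equals $3/5$ at $x=\beta$. Moreover,
\[
yx^2=\frac{(1-y^2+\delta^2)^2}{4y^3}\geq\frac{(1-y^2)\delta^2}{y^3}\geq2e^{2\rho_0}\sinh\rho_0\,\delta^2,\qquad\chi\leq\frac{cm}{2n^2}e^{2\rho}\sinh\rho\,\delta^2 .
\]
So the last term is at most $c(k+1)\alpha^3/(2n^2)$. Lemma \ref{lem:q1}, \eqref{eq:num1} and $V\geq\cosh\rho_0$ give $\LL|\n y|^2<-2\eta_0\delta^2=\frac d{dt}\delta^2$, a contradiction.

\emph{Case 2: $x<\beta$ at this point.} Now $\n Z=0$ gives $B\n y=\beta\n y$. Put $\xi=Z(\beta-x)/(1+\beta+x)>0$, so that $\delta^2=|\n y|^2+\xi^2$. By \eqref{eq:Ly}, $\LL y\leq\chi y/x$. With \eqref{eq:LV} we find
\[
\LL Z\leq-\frac{1+\beta}{\sqrt{1+2\beta}}|\n y|^2-\Bigl(\eta_0\Xi-\frac\chi x\Bigr)\xi,\qquad
\Xi\coloneqq-\frac{d\beta/dt}{\eta_0(1+2\beta)}=\frac{2\beta(3+9\beta+\beta^2)}{(1+2\beta)(6+9\beta)} .
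\]
Since $\beta>b_0$, we have $(1+\beta)/\sqrt{1+2\beta}>\cosh\rho_0>\eta_0$. By \eqref{eq:num1},
\[
\frac{\chi}{\eta_0x}<\frac3{10}\tanh\rho_0\leq\frac3{10}\,\frac x{1+x}.
\]
Furthermore,
\[
\Xi\geq\frac{\beta-x}{1+\beta+x}+\frac3{10}\,\frac x{1+x}.
\]
Indeed, $\Xi\geq13/10$ for $\beta\geq5$. For $\beta\leq5$ we use $\Xi\geq\frac\beta{1+\beta}$ and
\[
\frac\beta{1+\beta}-\frac{\beta-x}{1+\beta+x}\geq\frac{1+2\beta}{(1+\beta)^2}\,\frac x{1+x}\geq\frac{11}{36}\,\frac x{1+x}.
\]
Therefore $\LL Z<-\eta_0\delta^2/Z=\frac d{dt}\sqrt{1+\delta^2}$, again a contradiction. This proves the claim.

Finally, put $v=e^\rho y$. Since $V\leq e^\rho$, we have $|\n y|^2\leq(2v-1)\sigma$. Both $(2v-1)/v^3$ and $(2v-1)^2/v^3$ are at most $32/27$ for $v\geq1/2$. Hence $|\n y|^4/y^3\leq\frac{32}{27}e^{3\rho}\sigma\min\{\sigma,\delta^2\}$, which is \eqref{eq:chilower}.
\end{proof}

\section{Curvature estimates and convergence}\label{sec4}

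In this section the constants $C$ may depend on $K$, but not on $t$.

\subsection{A lower bound for the speed}\

We use the device of Tso \cite{Tso}.

\begin{lemma}\label{lem:h}
On $[0,T^*)$ we have $h\leq C$.
\end{lemma}

\begin{proof}
The linearization of \eqref{eq:flow} is
\[
\widehat\LL=\LL-\n_{\n y}-(G+\tr A-y+3\chi h),
\]
and $\widehat\LL G=-h\,d\chi/dt\geq0$. Fix $y_*\in(e^{-\rho_0},1)$. By \eqref{eq:Ly},
\[
\widehat\LL(y_*-y)\geq-(y_*-y)G+(V-y_*)\chi h^2-3\chi h\geq-(y_*-y)G-C\chi .
\]
Hence $M=\max\bigl(-G/(y_*-y)\bigr)$ satisfies $dM/dt\leq-M^2/C+C\chi M$ whenever it is positive. As $\chi$ is integrable, $G\geq-C/(1+t)$. Since $qh\leq1$, this means
\[
\frac yh\geq\sinh\rho_0+\chi h-\frac C{1+t}.
\]
This bounds $h$ for large $t$. It also bounds $h$ on bounded intervals, where $\chi$ has a positive lower bound.
\end{proof}

\subsection{Preservation of horo-convexity}\

For the lower bound below, we pair \eqref{eq:shifted} with a geometric gradient bound as in \cite[Section 4.1]{GW}. In our setting that bound is $|\n y|^2\leq2yV$.

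\begin{prop}\label{prop:curv}
On $[0,T^*)$ we have $C^{-1}\Id\leq B\leq C\Id$.
\end{prop}

\begin{proof}
Consider a point where the largest eigenvalue attains its spatial maximum, or the smallest its spatial minimum. Call that eigenvalue $b_1$, and let $N=\n_1B$. By \cite[Lemma 5]{BCD} and the Codazzi equation, $N_{il}=0$ whenever $b_l=b_1$. By the same lemma,
\[
A:\n^2B_{11}-2\sum_i\sum_{b_l\neq b_1}\frac{A_iN_{il}^2}{b_l-b_1}
\]
is nonpositive in the first case and nonnegative in the second.

In the first case, the Cauchy--Schwarz inequality gives
\[
2y_1\,\dot q:N-2y\sum_{b_i<b_1}\frac{\dot q_iN_{ii}^2}{b_1-b_i}\leq\frac{y_1^2}{2y}\sum_i\dot q_i(b_1-b_i).
\]
Once $b_1\geq|\n y|^2/(2y^2)$, the sum in \eqref{eq:LB} absorbs this quantity, and the remaining terms are nonpositive. This proves the upper bound.

In the second case we let $\beta\uparrow b_1$ in \eqref{eq:shifted}. With $F=1/h$, this shows that the terms containing both $\chi$ and $N$ have a nonnegative sum. With $F=q$, the other terms containing $N$, together with $(q-b_1)V$, are at least
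\[
\frac{2y(\dot q:N)^2}{q-b_1}+2y_1\,\dot q:N+(q-b_1)V\geq0 .
\]
(If $q=b_1$ or $1/h=b_1$, then $B=b_1\Id$ and $N=0$.) Thus $db_{\min}/dt\geq-\chi(nh^2+2h)b_{\min}$. Lemma \ref{lem:h} and \eqref{eq:intchi} give the lower bound.
\end{proof}

\subsection{Long-time behaviour}\

\begin{prop}\label{prop:conv}
We have $T^*=\infty$, and $K_t$ converges smoothly to a ball centred at the origin.
\end{prop}

\begin{proof}
By the preceding estimates, $u$ is bounded in $C^2$ and \eqref{eq:flow} is uniformly parabolic. The equation is concave in $D^2u$. The Evans--Krylov and Schauder estimates \cite{Lieb} bound all spatial derivatives of $u$ uniformly, so $T^*=\infty$. By Proposition \ref{prop:grad} and interpolation, these derivatives tend to zero. Since $E_m$ is monotone, $u$ converges to a constant, which is at least $\rho_0$.
\end{proof}

\section{Brunn--Minkowski inequalities}\label{sec5}

We first prove the infinitesimal inequality for $k\geq1$. We then treat the volume, and finally collect the results.

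\subsection{The infinitesimal inequality}\

\begin{prop}\label{prop:local}
Let $K\in\KK$, and let $m$ and $p_0$ be as in a row of the table. Then $\QQ_{p_0}(f)\leq0$ for all smooth $f$. If equality holds and $f\not\equiv0$, then $K$ is a ball and $f$ is constant.
\end{prop}

\begin{proof}
\emph{Step 1: a time-dependent form.} Let $K_t$ solve \eqref{eq:flow}. In row I put $p(t)\equiv p_0$. In rows II and III let $p(0)=p_0$ and
\[
\frac{dp}{dt}=\frac\chi{b_0^2}\Bigl[\frac{3n^2}m(1+b_0)-mb_0\Bigr].
\]
Since $1+b_0=e^{\rho_0}\cosh\rho_0$, \eqref{eq:intchi} shows that $p$ increases by at most $3c\alpha^3/\eta$. Hence $p(t)\leq2$ by \eqref{eq:num2}.

Let $\varepsilon(t)$ solve $d\varepsilon/dt=-(C_1\chi+e^{-t})\varepsilon$ with $0<\varepsilon(0)\leq1$, where $C_1$ is a large constant fixed below. Then $\varepsilon$ has a positive limit. We abbreviate
\[
I'=I_m'(r(t)),\quad S=S_m,\quad T=S_{m-1},\quad\dd=1-\frac{I'}S\in[0,1),\quad\lambda=\frac1{b(r(t))}+\varepsilon,
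\]
and consider on $K_t$ the form
\[
\QQ^t(f)=Q_{p(t)}(f)-\Lambda L(f)^2,\qquad\Lambda=\frac{m\lambda+\ell}{I'} .
\]

On the limit ball, the constants and the functions of mean zero are orthogonal for this form. Its value at $1$ is $-m\varepsilon I'$. On functions of mean zero it is at most $-(n+p)\int f^2H_m$, because the first eigenvalue of $g$ is $n(1+2b(r))$. So the top eigenvalue of $\QQ^t$ is negative for large $t$.

We claim that it is negative for all $t\geq0$. Otherwise, at the last time $t_0$ at which this fails, $\QQ^{t_0}\leq0$ has a smooth null function $f\not\equiv0$. We normalize $f$ so that $f_0\coloneqq L(f)/I'$ is $0$ or $1$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\MM'=\tau H_m,\qquad\tau=(m\lambda+\ell)f_0 .
\end{equation}
Extend $f$ in time by keeping $\varphi^{p(t_0)}f$ fixed. We shall show that $\frac d{dt}\QQ^t(f)>0$ at $t_0$, which is impossible.

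\smallskip
\emph{Step 2: the derivative.} By the symmetry of the derivatives of $E_m$ and by \eqref{eq:EL},
\[
\frac d{dt}\QQ^t(f)=\int G(\MM''-2\tau^2H_m)-\frac{dp}{dt}\int f^2H_m-\frac{d\Lambda}{dt}L(f)^2 .
\]
Since $dr/dt=-\chi T/I'$, we have
\[
-\frac{d\Lambda}{dt}L(f)^2=f_0\Bigl[\Bigl(\frac{dp}{dt}-m\frac{d\varepsilon}{dt}\Bigr)I'-\chi T\bigl(\tau^2+\Theta(1)+(2-p)m\lambda\bigr)+O(\chi\varepsilon)\Bigr].
\]
Here and below, the constants in the error terms depend only on the flow. Put $\hat f=f-f_0(1-\dd)$ and $\mathcal V=\int\hat f^2H_m$, and note that $\int\hat fH_m=0$. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:main}
\frac d{dt}\QQ^t(f)\geq\int\mathcal JH_m+\chi\mathcal R+\frac{dp}{dt}\,(f_0\dd I'-\mathcal V)-f_0\Bigl(mI'\frac{d\varepsilon}{dt}+C\chi\varepsilon\Bigr),
\end{equation}
where
\begin{align*}
\mathcal J&=\Bigl[y(\Gamma+P)+\chi h\bigl(mh\Id+2(p-1)W\bigr)-\frac{W_*|\n y|^2}{2ny}\Id\Bigr](\n f,\n f),\\
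\mathcal R&=\int H_{m-1}\Bigl[2\gamma\lambda f_0(f-f_0)-\frac{\gamma\ell}m(f-f_0)^2+(2-p)m(hf^2-\lambda f_0)\Bigr].
\end{align*}
If $f_0=1$, integrating \eqref{eq:EL} and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:X}
X\coloneqq\int fH_{m-1}=\Bigl(\lambda+\frac{\ell\dd}m\Bigr)S,\qquad\int hf^2H_{m-1}\geq\frac{X^2}S .
\end{equation}

\smallskip
\emph{Step 3: the gradient terms.} Set $\Upsilon=2\sqrt{y\chi/(m\theta)}$. By \eqref{eq:chilower}, $\chi\leq\chi_0$ and $y\leq e^{-\rho_0}$,
\begin{equation}\label{eq:ups}
\frac{|\n y|^2}{2ny}\leq\sqrt{\frac{8\theta}{27c}}\,\Upsilon,\qquad\frac{\chi y}{\sinh\rho_0}\leq\frac12\sqrt{c\theta\alpha^3}\,\Upsilon .
\end{equation}
Since $p\geq1/2$ and $\dot q\geq nP^2$, the eigenvalues of $\Gamma$ satisfy
\[
\Gamma_i\geq1+\frac n{n-1}(1-P_i)^2+P_i\geq\frac74 .
\]
In row II the term of $\mathcal J$ containing $\chi$ is at least $\frac12\chi mh^2|\n f|^2$. In row III it is at least $\chi mh^2|\n f|^2$, and $\Gamma_i\geq2$. In both rows $mh\geq2W_*$. The arithmetic--geometric mean inequality therefore gives
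\begin{equation}\label{eq:J}
\mathcal J\geq yP(\n f,\n f)+\Bigl(1-\sqrt{\frac{8\theta}{27c}}\Bigr)\Upsilon W_*|\n f|^2 .
\end{equation}
In row I the term containing $\chi$ is at least $\chi n(n-1)W_*^2|\n f|^2$. Also $n(n-1)(\Gamma_i+P_i)\geq5$, since $\Gamma_i+P_i\geq5/2$ when $n=2$. So \eqref{eq:J} holds in row I without its first term.

\smallskip
\emph{Step 4: the term $\mathcal R$ for $m=1$.} Here $\ell<0<\gamma$, so $\mathcal R\geq0$ if $f_0=0$. Let $f_0=1$. By \eqref{eq:steiner} and \eqref{eq:deficit},
\[
T=\frac{I'}{b(r)}-n\dd S\leq\bigl(\lambda(1-\dd)-n\dd\bigr)S .
\]
Together with \eqref{eq:X} and $\gamma+\ell=p$, this gives
\[
\mathcal R\geq\lambda\dd S\bigl[2\gamma(\lambda+2-p)+(2-p)(\lambda+n+2\ell)\bigr]\geq2\gamma\lambda^2\dd S .
\]

\smallskip
\emph{Step 5: the term $\mathcal R$ for $m\geq2$.} Since $\gamma+\ell=pm\leq2m$, we have $\gamma\ell/m\leq m$. Let $f_0=1$. In view of \eqref{eq:X}, the inequality $\QQ^{t_0}(1)\leq0$ says that
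\[
X\geq(1-\dd)T .
\]
In particular, $\int(f-1)^2H_{m-1}\leq\int\hat f^2H_{m-1}+\dd^2T$. By \eqref{eq:X}, the first and third terms of $\mathcal R$ add up to at least
\[
\bigl[A_1\lambda+(2-p)\ell\dd\bigr]X-A_1\lambda T,\qquad A_1\coloneqq2\gamma+(2-p)m\in(0,2n+4].
\]
The bracket is positive. This is clear if $\ell\geq0$. If $\ell<0$, then $\gamma>0$ and the bracket equals $2\gamma\lambda+(2-p)mX/S$. We may thus replace $X$ by $(1-\dd)T$. Since $-\ell\leq n-m$, we obtain
\[
\mathcal R\geq-\dd T\bigl[(2n+4)\lambda+\tfrac32(n-m)(1-\dd)+m\dd\bigr]-m\int\hat f^2H_{m-1}.
\]
By \eqref{eq:mink} and Lemma \ref{lem:C0}, $T\leq S/b_0$. Lemma \ref{lem:point} gives $1\leq S/I'\leq(1-e^{-r})/(1-e^{-\rho_0})$. Hence $r\geq\rho_0$ and
\[
\frac S{b(r)}\leq\frac{I'}{b_0},\qquad\frac\dd{1-\dd}\leq\frac1{e^{\rho_0}-1}\leq\frac{2+b_0}{2b_0}.
\]
It follows that
\begin{equation}\label{eq:R}
\mathcal R\geq-\frac{f_0\dd I'}{b_0^2}\Bigl[2n+4+m+\bigl(\tfrac32n-m\bigr)b_0\Bigr]-m\int\hat f^2H_{m-1}-Cf_0\varepsilon .
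\end{equation}
This inequality also holds when $f_0=0$. Since $3n^2/m>3n+3\geq2n+4+m$, the term $\frac{dp}{dt}f_0\dd I'$ in \eqref{eq:main} absorbs $\chi$ times the first term of \eqref{eq:R}, and a positive multiple of $f_0\dd$ is left over.

For the integral in \eqref{eq:R}, multiply the second identity of \eqref{eq:mink} by $\hat f^2$ and integrate. As $W\leq\frac12mh\Id$,
\[
\frac2m\bigl|\hat f\,W(\n f,\n y)\bigr|\leq\frac{|\n y|^2}{2y}h\hat f^2+\frac ymW(\n f,\n f).
\]
With the formula for $s$ in \eqref{eq:ysV}, we get
\[
m\int\hat f^2H_{m-1}\leq\frac m{b_0}\mathcal V+\frac1{\sinh\rho_0}\int yW_*|\n f|^2H_m .
\]
Next, $y\geq e^{-\rho}/2$ and $V/y\geq1+b_0$. Lemma \ref{lem:poincare} therefore gives
\[
\Bigl(\frac{dp}{dt}+\frac{m\chi}{b_0}\Bigr)\mathcal V\leq\frac{6n^2e^\rho\chi}{mb_0^2}\int yP(\n f,\n f)H_m\leq6c\alpha^4\int yP(\n f,\n f)H_m .
\]
By \eqref{eq:ups} and \eqref{eq:num2}, both gradient integrals are strictly absorbed by \eqref{eq:J}.

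\smallskip
\emph{Step 6: conclusion.} In every row we have found a number $c_0>0$ such that
\begin{equation}\label{eq:final}
\frac d{dt}\QQ^t(f)\geq c_0\Bigl(\int|\n f|^2+f_0\dd\Bigr)-f_0\Bigl(mI'\frac{d\varepsilon}{dt}+C\chi\varepsilon\Bigr).
\end{equation}
Choose $C_1$ so that $mI'C_1\geq C$ for all $t$. If $f_0=1$, the last term is then positive. If $f_0=0$, then $f$ is not constant and the first term is positive. This proves the claim of Step 1.

Letting $\varepsilon(0)\to0$, we find that the forms $\QQ^t$ with $\varepsilon\equiv0$ are nonpositive for all $t\geq0$. At $t=0$ this is $\QQ_{p_0}\leq0$. If $\QQ_{p_0}(f)=0$ with $f\not\equiv0$, then \eqref{eq:final} applies at $t=0$ with $\varepsilon\equiv0$, and its left-hand side is nonpositive. Hence $f$ is constant and $\dd=0$. By \eqref{eq:deficit}, $K$ is a ball.
\end{proof}

\begin{corollary}\label{cor:k}
Parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thm2} hold when $a_1+a_2=1$.
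\end{corollary}

\begin{proof}
Since $\QQ_p$ is affine in $p$, Proposition \ref{prop:local} extends to $1/2\leq p\leq3/2$ when $m\geq2$. So $e^{pr}$ is concave on the segment from $\varphi_{K_1}^p$ to $\varphi_{K_2}^p$. If equality holds in \eqref{eq:BM}, then $e^{pr}$ is affine on this segment. In that case either $K_1=K_2$, or $K_1$ is a ball and $\varphi_{K_2}/\varphi_{K_1}$ is constant.
\end{proof}

\subsection{The volume}\

In this subsection, either $n\geq3$ and $p=1$, or $n=2$ and $p\in\{1/2,2\}$. For a compact horo-convex set, put
\[
r=I_n^{-1}(\Vol),\quad\tilde r=I_{n-1}^{-1}(E_{n-1}),\quad R=e^{pr},\quad\tilde R=e^{p\tilde r},\quad\xi=R\Bigl(\frac{\Area}{I_n'(r)}-1\Bigr)\geq0 .
\]
The number $\xi$ is defined unless the set is a point. By \eqref{eq:steiner}, $\tilde R=\psi_\xi(R)$, where $\psi_\xi$ is determined by
\begin{equation}\label{eq:psi}
I_{n-1}(\tilde r)=I_{n-1}(r)+\mathcal D,\qquad\mathcal D\coloneqq\frac\xi ne^{-pr}I_n'(r).
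\end{equation}
The function $\psi_\xi(R)$ is nondecreasing in $\xi$ and strictly increasing in $R$, and $\psi_\xi(1)=1$.

Every compact horo-convex set is a Hausdorff limit of bodies in $\KK$. To see this, take a regularized maximum of the functions $\varphi$ of finitely many small balls centred in the set. The condition $B>0$ survives, because $\varphi^{-1}B$ in \eqref{eq:B} is linear in $D^2\varphi$ with positive coefficient, increasing in $\varphi$ and concave in $D\varphi$. Volume and area are continuous. Hence the $p$-sum, the monotonicity of $E_{n-1}$ under inclusion, and the inequality of Corollary \ref{cor:k} for $k=1$ all extend to such sets.

\begin{lemma}\label{lem:xi}
If $p=1$, then $\xi\sinh r\leq2$.
\end{lemma}

\begin{proof}
We may assume that $K\in\KK$ and that \eqref{eq:incentre} holds. Then $\cosh r\leq e^\rho$, so $1-y^2\geq\tanh^2r$. Let $\varrho$ be the distance to the origin. From $(y-e^{-\varrho})^2\geq0$ we get $1-y^2\leq2e^{-\varrho}s$. The right-hand side is the normal component of the field $(1-e^{-2\varrho})\partial_\varrho$, whose divergence $n+(n+2)e^{-2\varrho}$ decreases in $\varrho$. Comparison with the centred ball of equal volume gives
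\[
\tanh^2r\cdot\Area\leq(1-e^{-2r})I_n'(r).
\]
Hence $\Area/I_n'(r)-1\leq2(\coth r-1)$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:convex}
Fix $\xi\geq0$. If $n=2$, then $\psi_\xi$ is convex on $[1,\infty)$. If $n\geq3$, it is convex on the interval where $\xi\sinh r\leq2$.
\end{lemma}

\begin{proof}
We may assume $\xi>0$. Put $J=I_{n-1}'$. For $l=n-1,n$, define functions of $r$ by
\[
\tau_l=\frac{I_l''}{I_l'}-p=l\coth r+l-n-p,\qquad\Theta_l=p\tau_l-\frac{d\tau_l}{dr},\qquad N_l=\frac{\tau_l^2}{\Theta_l},
\]
and let $\Pi=\tau_n^2-\Theta_n$. Omitted arguments are $r$. Differentiating \eqref{eq:psi} twice in $R$ shows that $\psi_\xi''$ has the sign of
\[
\Psi=J\tau_{n-1}+\Pi\mathcal D-\frac{\tau_{n-1}(\tilde r)}{J(\tilde r)}(J+\tau_n\mathcal D)^2 .
\]
We first show that $\Psi\geq0$ under the condition
\begin{equation}\label{eq:crit}
\tau_{n-1}>0\quad\text{and}\quad N_{n-1}+1\leq N_n(r)\qquad\text{on }[r,\tilde r].
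\end{equation}
Indeed, in that case $\Pi>0$, and on this interval
\[
\frac d{dr}\frac J{\tau_{n-1}}=\Bigl(1+\frac1{N_{n-1}}\Bigr)J\geq\frac{\tau_n(r)^2}{\Pi(r)}J .
\]
Integration and the Cauchy--Schwarz inequality give
\[
\frac{J(\tilde r)}{\tau_{n-1}(\tilde r)}\geq\frac J{\tau_{n-1}}+\frac{\tau_n^2\mathcal D}\Pi\geq\frac{(J+\tau_n\mathcal D)^2}{J\tau_{n-1}+\Pi\mathcal D}.
\]

\emph{The case $n\geq3$, $p=1$.} Here $\tau_{n-1}>0$. Also $\mathcal D\leq2J/n$ and $J$ increases, so $\tilde r\leq r+2/n$. With $t=\tanh r$, $a=n-1$ and $v=1+t-t^2$,
\[
N_n=\frac{(n-t)^2}{nv-t^2},\qquad N_{n-1}=\frac{(a-2t)^2}{av-2t^2}.
\]
A computation gives
\[
N_n-N_{n-1}-1=\frac t{nv-t^2}\Bigl[a+\frac{1-t}{av-2t^2}\bigl(a^2t^2+a(1-t+t^2)-4t-2t^2\bigr)\Bigr].
\]
The inner polynomial is at least $4t^2-6t+2\geq-1/4$. Moreover, $av-2t^2\geq2(1-t)$ and $v\leq5/4$. Hence
\[
N_n-N_{n-1}-1\geq\frac{4(a-1/8)}{5n}\,t\geq\frac t2 .
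\]
On the other hand, $nv-t^2\geq(n-t)v$ and $v^2\geq4t(1-t^2)$, so
\[
\frac{dN_n}{dr}=\frac{n(n-t)\bigl(n(2t-1)+t-2\bigr)(1-t^2)}{(nv-t^2)^2}\leq\frac{nt^2(1-t^2)}{v^2}\leq\frac{nt}4 .
\]
Since $\tilde r-r\leq2/n$, these two bounds give \eqref{eq:crit}.

\emph{The case $n=2$, $p=1/2$.} With $v=\coth r$ we have $\tau_1=v-\frac32$ and $\Pi=2v^2-3v+\frac52>0$. If $\tau_1(\tilde r)>0$, then \eqref{eq:crit} holds, because on $[r,\tilde r]$
\[
N_1\leq\frac{v-3/2}{v+2}\leq\frac\Pi{2v^2+v-9/4}=N_2(r)-1 .
\]
If $\tau_1(r)>0\geq\tau_1(\tilde r)$, then $\Psi\geq0$ term by term. If $\tau_1(r)\leq0$, we use $\tau_1(\tilde r)\leq\tau_1(r)$ and
\[
\frac{(J+\tau_2\mathcal D)^2}{J(\tilde r)}\geq2(J+\tau_2\mathcal D)-J(\tilde r),\qquad J(\tilde r)\leq J+(\tau_1+p)\mathcal D .
\]
The second bound holds because $J$ is log-concave. These inequalities give $\Psi\geq(v+1)(\frac52-v)\mathcal D\geq0$.

\emph{The case $n=2$, $p=2$.} Put $v=1-1/R$, $z=\tilde R/R$ and $a=1-1/z$. Then \eqref{eq:psi} reads $\log z-a+av=\xi v^2/2$, that is,
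\[
\xi v=a+\sqrt\Phi,\qquad\Phi=a^2+2\xi(\log z-a).
\]
The derivative
\[
\frac{d}{dz}\sqrt\Phi=\frac{(1-a)(1-a+\xi)}{\sqrt{\Phi/a^2}}
\]
is positive and decreasing, since $\Phi/a^2$ is a power series in $a$ with positive coefficients. Thus $v$ is an increasing concave function of $z$. It follows that $\tilde R/R$ is convex in $1/R$, which is equivalent to the convexity of $\tilde R$ in $R$.
\end{proof}

The last argument combines inner parallel bodies, a classical tool (see \cite{Had}), with a doubling of variables as in the concavity maximum principle of \cite{Kor}.

\begin{prop}\label{prop:vol}
For these $(n,p)$, inequality \eqref{eq:BM} holds with $k=0$ and $a_1+a_2=1$. Equality implies that $K_1=K_2$ or that $K_1$ and $K_2$ are concentric balls.
\end{prop}

\begin{proof}
For $t\geq1$, let $K(t)$ be the inner parallel set of $K$ at distance $\frac1p\log t$. It is the largest horo-convex set with $t\varphi^p\leq\varphi_K^p$, and it shrinks continuously to a point at some time $T_K$. By the coarea formula,
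\begin{equation}\label{eq:inner}
\frac d{dt}\bigl(tR(K(t))\bigr)=-\xi(K(t)),\qquad1\leq t<T_K .
\end{equation}
Let $\Omega=a_1\cdot K_1+_pa_2\cdot K_2$. For $t_i\in[1,T_{K_i}]$, put $t=a_1t_1+a_2t_2$ and $\lambda_i=a_it_i/t$. Then
\[
\Omega(t)\supseteq\lambda_1\cdot K_1(t_1)+_p\lambda_2\cdot K_2(t_2).
\]
We write $R,\tilde R,\xi$ for the quantities of $\Omega(t)$, and $R_i,\tilde R_i,\xi_i$ for those of $K_i(t_i)$. Corollary \ref{cor:k} with $k=1$ gives $\tilde R\geq\sum\lambda_i\tilde R_i$.

Let $(t_1,t_2)$ be any maximum point of
\[
\Delta(t_1,t_2)=a_1t_1R_1+a_2t_2R_2-tR .
\]
If both sets $K_i(t_i)$ are points, then $\Delta\leq0$. Otherwise some $t_i$ can be increased, so $t<T_\Omega$. For each $i$ with $t_i<T_{K_i}$, the right derivative of $\Delta$ in $t_i$ is nonpositive, and \eqref{eq:inner} gives $\xi_i\geq\xi$. Hence $\tilde R_i\geq\psi_\xi(R_i)$. This inequality also holds if $K_i(t_i)$ is a point. By Lemmas \ref{lem:xi} and \ref{lem:convex}, $\psi_\xi$ is convex on $[1,\max R_i]$. Therefore
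\begin{equation}\label{eq:chain}
\psi_\xi(R)=\tilde R\geq\sum\lambda_i\tilde R_i\geq\sum\lambda_i\psi_\xi(R_i)\geq\psi_\xi\Bigl(\sum\lambda_iR_i\Bigr)=\psi_\xi\Bigl(R+\frac\Delta t\Bigr),
\end{equation}
and again $\Delta\leq0$. In particular $\Delta(1,1)\leq0$, which is \eqref{eq:BM}.

If $\Delta(1,1)=0$, then $(1,1)$ is a maximum point and equality holds throughout \eqref{eq:chain}. The equality case of Corollary \ref{cor:k} then applies.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}\

Suppose first that $a_1+a_2=1$. Corollary \ref{cor:k} and Proposition \ref{prop:vol} cover every case except $n=2$, $k=0$ and $1/2<p<2$. In that case Proposition \ref{prop:vol} gives $\QQ_{1/2}\leq0$ and $\QQ_2\leq0$ on $\KK$. Since \eqref{eq:form} is affine in $p$, we get $\QQ_p\leq0$.

A null function $f\not\equiv0$ of $\QQ_p$ is a null function of both $\QQ_{1/2}$ and $\QQ_2$. Subtracting the two Euler--Lagrange equations gives $f\equiv L(f)/I_2'(r)$. So $f$ is constant and $S_2=I_2'(r)$, and the body is a ball by \eqref{eq:deficit}. The equality case now follows as in Corollary \ref{cor:k}.

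Finally, let $a=a_1+a_2>1$. Then $a_1\cdot K_1+_pa_2\cdot K_2$ is the outer parallel body, at distance $\frac1p\log a$, of the sum with coefficients $a_i/a$. By \eqref{eq:deficit}, $r_k$ grows along outer parallel bodies at the rate $S_m/I_m'\geq1$, with equality only for balls. This proves \eqref{eq:BM}, and shows that equality forces $K_1$ and $K_2$ to be concentric balls. Conversely, equality in the listed cases is immediate from the definition of the sum.
\qed

\end{document}
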